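# Independence of parameters in a Main Conjecture of non-commutative Iwasawa theory

Claude

*Autonomous unpublished manuscript*

## Abstract

Mejías Gil formulated an equivariant Main Conjecture for every one-dimensional $p$-adic Lie extension $L_\infty/K$ containing the cyclotomic $\mathbb Z_p$-extension of $K$. He proved that it does not depend on the auxiliary field $L$, the sets of places $S$ and $T$, or the trivialising map $\alpha$. We give a short proof of this theorem in its full generality, changing all four parameters at once. We also give short proofs of his comparisons with the conjectures of Burns, Kurihara and Sano and of Ritter and Weiss.

## Introduction

Main Conjectures carry the analytic class number formula up an infinite tower of number fields. For totally real towers, equivariant versions are due to Ritter and Weiss [RW] and to Kakde [Ka]. For abelian towers over any number field, one was proposed by Burns, Kurihara and Sano [BKS]. Mejías Gil [MG] and, independently, Burns and Sano [BS] removed both restrictions.

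The conjecture of [MG] involves auxiliary data $L,S,T,\alpha$. Our subject is the main theorem about it, which opens chapter 3 of [MG] and says that these data are irrelevant (theorem 3.1 below). The only proof we know of is the original one, which changes one parameter, and one place, at a time.

- For $\alpha$, it inverts certain finite-level maps on $\chi$-parts. Their bijectivity is obtained from the structure theory of Iwasawa modules, a comparison with étale cohomology complexes and a base change theorem of Fukaya and Kato.
- For $S$ and $T$, it builds exact triangles from cones of cones and applies the additivity theorem of Breuning and Burns [BB].

Two observations let us do without these tools.

- At almost all characters the regulator sees only archimedean places. If the interpolation formula is written as a product rather than a quotient, no finite-level map has to be inverted.
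- Two evident short exact sequences join the complex for $(S,T)$ to the one for the smallest possible sets. Their remaining terms have torsion cohomology, and in that situation additivity is elementary.

Several ingredients are borrowed. The correction factors, the auxiliary complex with enlarged $T$ and the clearing of denominators come from [MG, §3.2]. Lemma 0.1 is known ([RW, theorem 8], [Ni1, proof of theorem 6.4]), as are the facts in section 1 (see [NSW] and [MGN]); we include proofs. The main results we quote are a class field theory sequence, the description of the centre of $\mathcal Q^c$, and the well-definedness of refined Euler characteristics. All three are needed just to state the conjecture.

Section 0 contains two algebraic lemmas. Sections 1 and 2 set up the complex and the conjecture, and section 3 proves the theorem. Section 4, which that proof does not use, treats the two comparison theorems of [MG, chapter 4]. We do not revisit functoriality in $L_\infty/K$ or the dependence on the isomorphism $\mathbb C_p\cong\mathbb C$.

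## 0. Notation, conventions and preliminaries

Modules are left modules, $\Lambda(G)=\mathbb Z_p[[G]]$, and $\Delta(G)$ is the augmentation ideal. We write $\mathcal Q(G)$ for the total ring of fractions of $\Lambda(G)$, and $\mathcal Q^c(G)=\mathbb Q_p^c\otimes_{\mathbb Q_p}\mathcal Q(G)$.

Let $\mathcal G$ be a profinite group with a finite normal subgroup $H$ such that $\Gamma_K=\mathcal G/H\cong\mathbb Z_p$. Fix a topological generator $\gamma_K$ of $\Gamma_K$ and an open central subgroup $\Gamma\cong\mathbb Z_p$ of $\mathcal G$. Put $\Lambda=\Lambda(\mathcal G)$, $\mathcal Q=\mathcal Q(\mathcal G)$ and $\mathcal Q^c=\mathcal Q^c(\mathcal G)$. The ring $\mathcal Q=\mathcal Q(\Gamma)\otimes_{\Lambda(\Gamma)}\Lambda$ is semisimple [RW]. A module $M$ is **torsion** if $M_{\mathcal Q}=\mathcal Q\otimes_\Lambda M$ vanishes.

### 0.1 Characters and evaluation

The letter $\chi$ denotes an irreducible $\mathbb Q_p^c$-valued character of $\mathcal G$ with open kernel, and $V_\chi$ a $\mathbb C_p$-representation affording it. "Almost all" means all but finitely many, and $\doteq$ denotes equality for almost all $\chi$. By Frobenius reciprocity,

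$$V_\chi^{\mathcal U}\doteq0\quad\text{for each open subgroup }\mathcal U\le\mathcal G.\tag{0.1}$$

The **$\chi$-part** of a $\Lambda$-module $M$ is $M_\chi=V_\chi^*\otimes_\Lambda M$. If $\chi$ factors through a finite quotient $G$, this is naturally $\operatorname{Hom}_{\mathbb C_p[G]}(V_\chi,\mathbb C_p[G]\otimes_\Lambda M)$.

The **$W$-class** of $\chi$ consists of the twists $\chi\otimes\rho$ by finite-order characters $\rho$ of $\Gamma_K$. We quote the following from [RW, propositions 5 and 6 and the corollary to the latter].

- The finitely many simple components $\mathcal Q^ce_\chi$ of $\mathcal Q^c$ correspond to the $W$-classes. The idempotent $e_\chi$ lies in $\mathbb Q_p^c[H]$ and acts as the identity on $V_\chi$.
- The centre of $\mathcal Q^ce_\chi$ is $\mathcal Q^c(\Gamma_\chi)$, where $\Gamma_\chi\cong\mathbb Z_p$ has a distinguished generator $\gamma_\chi=gc$ acting trivially on $V_\chi$. Here $c\in\mathbb Q_p^c[H]e_\chi$, and $g\in\mathcal G$ maps to $\gamma_K^{w_\chi}$ for a power $w_\chi$ of $p$.
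- One has $\gamma_{\chi\otimes\rho}=\rho(\gamma_K)^{-w_\chi}\gamma_\chi$.

An element $F\in\mathcal Q^c(\Gamma_\chi)$ is a quotient of power series in $\gamma_\chi-1$. Let $F(\chi)\in\mathbb Q_p^c\cup\{\infty\}$ be its value at $\gamma_\chi=1$. Then $F(\chi\otimes\rho)$ is its value at $\gamma_\chi=\rho(\gamma_K)^{w_\chi}$. By Weierstrass preparation, a non-zero $F$ has finite, non-zero values at almost all members of the $W$-class. So evaluation is multiplicative almost everywhere, and almost all values of $F$ determine $F$.

For $x\in K_1(\mathcal Q)$, put $\psi_\chi(x)=\operatorname{nr}(x)e_\chi$, where $\operatorname{nr}$ is the reduced norm, and $x(\chi)=\psi_\chi(x)(\chi)$.

**Lemma 0.1.** *Let $f$ be an endomorphism of a finitely generated projective $\Lambda$-module $P$ such that $f_{\mathcal Q}$ is bijective. Then $[P_{\mathcal Q},f_{\mathcal Q}](\chi)=\det(f\mid P_\chi)$ for every $\chi$.*

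*Proof.* After adding the identity of a complement of $P$, we may assume that $f$ is right multiplication by a matrix $\mathbf f$ on $\Lambda^m$. Realise $\chi$ by $r\colon\mathcal G\to\mathrm{GL}_d(\mathcal O)$, with $\mathcal O$ the ring of integers of a $p$-adic field.

The rule $g\mapsto r(g)\bar g$, where $\bar g$ is the image in $\Gamma_K$, defines a continuous homomorphism $\Lambda\to M_d(\mathcal O[[\Gamma_K]])$. It sends non-zero elements of $\Lambda(\Gamma)$ to non-zero scalars. It therefore extends to $\Phi\colon\mathcal Q^c\to M_d(\Omega)$, where $\Omega=\mathcal Q^c(\Gamma_K)$. We have $\Phi(e_\chi)=1$, and on $\mathcal Q^c(\Gamma_\chi)$ the map $\Phi$ is the substitution $j\colon\gamma_\chi\mapsto\gamma_K^{w_\chi}$.

The induced map $\Omega\otimes_j\mathcal Q^ce_\chi\to M_d(\Omega)$ is injective because its source is simple. It is surjective because the $r(g)$ span the matrix algebra, by Burnside's theorem. So it splits $\mathcal Q^ce_\chi$, and $j(\operatorname{nr}(\mathbf f)e_\chi)=\det\Phi(\mathbf f)$ by the definition of the reduced norm. Setting $\gamma_K=1$ gives $[\mathbf f](\chi)=\det r(\mathbf f)=\det(f\mid P_\chi)$. ∎

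### 0.2 Algebraic $K$-theory

The group $K_0(\Lambda,\mathcal Q)$ is generated by triples $[P,f,P']$, with $P,P'$ finitely generated projective and $f\colon P_{\mathcal Q}\to P'_{\mathcal Q}$ an isomorphism. The relations express additivity under composition and in short exact sequences. The map $\partial[P_{\mathcal Q},f]=[P,f,P]$ fits into an exact sequence $K_1(\Lambda)\to K_1(\mathcal Q)\xrightarrow{\partial}K_0(\Lambda,\mathcal Q)$.

A **trivialisation** of a perfect complex $C$ is an isomorphism $t\colon H^{\rm odd}(C)_{\mathcal Q}\to H^{\rm even}(C)_{\mathcal Q}$. Represent $C$ by a strictly perfect complex $P$, that is, a bounded complex of finitely generated projective modules. Let $B$ be the sum of the coboundary modules of $P_{\mathcal Q}$. Splitting off cocycles and coboundaries gives

$$\varphi_t\colon P^{\rm odd}_{\mathcal Q}\cong B\oplus H^{\rm odd}(C)_{\mathcal Q}\xrightarrow{1\oplus t}B\oplus H^{\rm even}(C)_{\mathcal Q}\cong P^{\rm even}_{\mathcal Q}.$$

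The **refined Euler characteristic** $\operatorname{Eul}(C,t)=[P^{\rm odd},\varphi_t,P^{\rm even}]$ does not depend on $P$ or on the splittings [BB, §6]. If the cohomology is torsion, we omit $t$. For $x\in\Lambda\cap\mathcal Q^\times$, the representative $\Lambda\xrightarrow{\cdot x}\Lambda$ shows that

$$\operatorname{Eul}\big((\Lambda/\Lambda x)[-i]\big)=(-1)^i\,\partial[x].\tag{0.2}$$

**Lemma 0.2.**

i) *Any two trivialisations of $C$ satisfy $\operatorname{Eul}(C,t)-\operatorname{Eul}(C,\tilde t)=\partial[H^{\rm odd}(C)_{\mathcal Q},\tilde t^{-1}t]$.*

ii) *Let $C'\to C\to C''\to$ be an exact triangle of perfect complexes in which $C''$ has torsion cohomology, so that a trivialisation $t$ of $C$ is also one of $C'$. Then $\operatorname{Eul}(C,t)=\operatorname{Eul}(C',t)+\operatorname{Eul}(C'')$.*

*Proof.* i) If the same splittings are used for both, $\varphi_{\tilde t}^{-1}\varphi_t$ is conjugate to $1\oplus\tilde t^{-1}t$.

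ii) Using a mapping cylinder, represent the triangle by an exact sequence $0\to P'\to P\to P''\to0$ of strictly perfect complexes. Since $P''_{\mathcal Q}$ is acyclic, it is a finite sum of complexes $[M\xrightarrow{1}M]$ with $M$ projective. Hence it is a projective object among complexes, and $P_{\mathcal Q}\cong P'_{\mathcal Q}\oplus P''_{\mathcal Q}$ as complexes.

Split $P_{\mathcal Q}$ by the sum of splittings of the two summands. Then $\varphi_t$ is the sum of the corresponding maps for $P'$ and $P''$, so the three triples form a short exact sequence. ∎

## 1. Construction of the complex

**Setting A.** Let $K$ be a number field, totally imaginary if $p=2$. We consider:

- A Galois extension $L_\infty/K$ with group $\mathcal G$, finite over the cyclotomic $\mathbb Z_p$-extension $K_\infty$ of $K$. We take $H=\operatorname{Gal}(L_\infty/K_\infty)$.
- The field $L=L_\infty^\Gamma$, with $\Gamma$ as in section 0, and the layers $L_n$ of $L_\infty/L$. Put $\mathcal G_n=\operatorname{Gal}(L_n/K)$.
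- Disjoint finite sets $S\supseteq S_0$ and $T$ of places of $K$. Here $S_0$ consists of the set $S_\infty$ of archimedean places and the places ramified in $L_\infty$.

The set $S_0$ contains the $p$-adic places, and the decomposition group $\mathcal G_v$ of a finite place is open. Two choices of $L$ have the same high layers up to renumbering, so limits over $n$ do not depend on $L$.

### 1.1 The local and global complexes

For a finite set $\Sigma\supseteq S_0$, let $G_\Sigma$ be the Galois group of the maximal extension of $K$ unramified outside $\Sigma$. Let $G$ be $G_\Sigma$ or a local absolute Galois group $G_{K_v}$, and let $N$ and $D$ be the kernel and image of $G\to\mathcal G$. The complex

$$\mathcal T(G)=\Lambda\otimes_{\Lambda(D)}\big[\Delta(G)_N\to\Lambda(D)\big]$$

is placed in degrees 0 and 1 and is functorial in $G$. Its cohomology is $H^0=\Lambda\otimes_{\Lambda(D)}N^{ab}(p)$ and $H^1=\Lambda\otimes_{\Lambda(D)}\mathbb Z_p$. We write

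$$\mathcal T_\Sigma=\mathcal T(G_\Sigma),\quad X_\Sigma=H^0(\mathcal T_\Sigma),\qquad\mathcal L_v=\mathcal T(G_{K_v}),\quad A_v=H^0(\mathcal L_v),\quad\mathcal Y_v=H^1(\mathcal L_v).$$

For the local objects, a set of places as subscript denotes a direct sum. The module $\mathcal Y=\mathcal Y_{S_\infty}$ is projective, because archimedean decomposition groups have order prime to $p$.

These complexes are perfect. For archimedean $v$ their terms are projective. In the other cases $\operatorname{cd}_pG\le2$, the module $N^{ab}(p)$ is finitely generated, and $H_2(N,\mathbb Z_p)=0$ [NSW, 7.1.8, 10.3.25, 10.11.3, §§XI.2–3]. So $\Delta(G)_N$ is finitely generated, and a length-one projective resolution of $\Delta(G)$ stays exact on $N$-coinvariants.

**Lemma 1.1.** *Setting A. For $v\notin S_0$, with Frobenius $\mathrm{Fr}_v\in\mathcal G_v$ and norm $\mathfrak N(v)$, put*

$$\varepsilon_v=1-\mathrm{Fr}_v^{-1},\qquad\delta_v=1-\mathfrak N(v)\mathrm{Fr}_v^{-1}.$$

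*Both are units of $\mathcal Q$, and $\mathcal Y_v\cong\Lambda/\Lambda\varepsilon_v$ and $A_v\cong\Lambda/\Lambda\delta_v$. The module $A_v$ is generated by inertia.*

*Proof.* Let $m=[\mathcal G:\Gamma]$ and $c\in\{1,\mathfrak N(v)\}$. The element $1-c\,\mathrm{Fr}_v^{-1}$ divides $1-c^m\mathrm{Fr}_v^{-m}\in\Lambda(\Gamma)$, which is non-zero because $\mathrm{Fr}_v$ has infinite order. This gives the first claim. The formula for $\mathcal Y_v$ holds because $\mathrm{Fr}_v$ topologically generates $\mathcal G_v$.

The group $N$ contains the inertia group $I$. The quotient $N/I$ has order prime to $p$, since $N$ fixes the unramified $\mathbb Z_p$-extension of $K_v$. Hence $N^{ab}(p)=I^{ab}(p)_{N/I}$. By tame ramification theory,

$$I^{ab}(p)=\mathbb Z_p(1)\cong\Lambda(G_{K_v}/I)/(\mathrm{Fr}_v-\mathfrak N(v)).$$

Now take $N/I$-coinvariants and induce to $\mathcal G$. ∎

### 1.2 The main complex

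The **main complex** is the perfect complex

$$\mathcal C_{S,T}=\operatorname{Cone}(\mathcal L_S\to\mathcal T_{S\cup T})[-1].$$

Its projection onto $\mathcal L_{S_\infty}$ induces $\pi\colon H^1(\mathcal C_{S,T})\to\mathcal Y$.

Let $\mathcal O^\times_{L_n,S,T}$ be the group of $S$-units of $L_n$ congruent to 1 at the places above $T$. Put $E_{S,T}=\varprojlim_n\mathbb Z_p\otimes\mathcal O^\times_{L_n,S,T}$, the limit being along norms, and $E=E_{S_0,\varnothing}$.

Local reciprocity identifies $A_v$ with the limit of the $p$-completions of $\prod_{w\mid v}L_{n,w}^\times$. This gives maps $\operatorname{rec}_v\colon E_{\Sigma,\varnothing}\to A_v$. By global class field theory and the weak Leopoldt theorem, the sequence

$$0\to E_{\Sigma,\varnothing}\xrightarrow{(\operatorname{rec}_v)_{v\in\Sigma}}A_\Sigma\to X_\Sigma\tag{1.1}$$

is exact, and its last map has torsion cokernel [NSW, 11.3.10 (i), 10.3.25, 11.1.4].

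**Lemma 1.2.** *Setting A.*

i) *One has $E_{S,T}=\{e\in E:\operatorname{rec}_v(e)=0\text{ for all }v\in T\}$, and $E/E_{S,T}$ is torsion. The map $(\operatorname{rec}_v)_{v\in S}$ identifies $E_{S,T}$ with $H^0(\mathcal C_{S,T})$.*

ii) *The complex $\mathcal C_{S,T}$ is acyclic outside degrees 0 and 1, and $\pi_{\mathcal Q}$ is bijective.*

iii) *If $U$ is a finite set of places disjoint from $S_0$, then $0\to A_U\to X_{S_0\cup U}\to X_{S_0}\to0$ is exact.*

*Proof.* i) For large $n$, the places above a given $v\notin S_0$ are inert in $L_\infty/L_n$. The valuations of a norm-coherent sequence at these places are divisible by every power of $p$, and so vanish. Thus $E_{\Sigma,\varnothing}=E$ for every $\Sigma$.

Away from $p$, the $p$-completion of the local units is the $p$-part of the multiplicative group of the residue field. This gives the description of $E_{S,T}$, and it shows that $E/E_{S,T}$ embeds into the torsion module $A_T$. Finally $H^0(\mathcal C_{S,T})=\ker(A_S\to X_{S\cup T})$, so the last claim follows from (1.1) for $\Sigma=S\cup T$.

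ii) The long exact sequence of the cone gives

$$A_S\to X_{S\cup T}\to H^1(\mathcal C_{S,T})\to\mathcal Y_S\to\mathbb Z_p\to H^2(\mathcal C_{S,T})\to0,$$

and $\mathcal Y_S\to\mathbb Z_p$ is onto. The first map has torsion cokernel by (1.1), because $A_T$ is torsion. The modules $\mathbb Z_p$ and $\mathcal Y_v$ for finite $v$ are torsion as well.

iii) The kernel of $X_{S_0\cup U}\to X_{S_0}$ is generated by the inertia groups above $U$, so it is the image of $A_U$ by lemma 1.1. Suppose $x\in A_U$ maps to zero. By (1.1) for $S_0\cup U$, it comes from some $e\in E$ with $\operatorname{rec}_v(e)=0$ for all $v\in S_0$. By (1.1) for $S_0$, this forces $e=0$. ∎

## 2. Formulation of the Main Conjecture

**Setting B.** In addition to setting A, fix a $\Lambda$-homomorphism $\alpha\colon\mathcal Y\to E_{S,T}$ with torsion kernel and cokernel, and a field isomorphism $\beta\colon\mathbb C_p\to\mathbb C$.

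We regard $\alpha$ as a map into $E$. By lemma 1.2, $t^\alpha=\alpha_{\mathcal Q}\pi_{\mathcal Q}$ is then a trivialisation of $\mathcal C_{S',T'}$ for *every* pair $(S',T')$ allowed in setting A.

### 2.1 Regulators

Let $\mathcal Y_{n,S}=\mathbb Z_p[\mathcal G_n]\otimes_\Lambda\mathcal Y_S$ be the free $\mathbb Z_p$-module on the places of $L_n$ above $S$, and let $\mathcal X_{n,S}$ be its augmentation kernel. After extending scalars to $\mathbb C_p$ we have maps

$$\mathbb C_p\mathcal X_{n,S}\xrightarrow{\pi_n}\mathbb C_p\mathcal Y_{n,S_\infty}\xrightarrow{\alpha_n}\mathbb C_p\otimes\mathcal O_{L_n,S}^\times\xrightarrow{\lambda_n}\mathbb C_p\mathcal X_{n,S}.$$

Here $\pi_n$ drops the finite places, $\alpha_n$ is induced by $\alpha$, and $\lambda_n(u)=-\sum_w\beta^{-1}(\log|u|_w)\,w$. The composite $\alpha_n\pi_n$ is the finite-level map $\varphi_n^\alpha$ of [MG]. The **Stark–Tate regulator** is

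$$R_S(\alpha,\chi)=\det\big(\lambda_n\alpha_n\pi_n\mid(\mathcal X_{n,S})_\chi\big),$$

computed at a high layer through which $\chi$ factors.

Let $L_{K,S,T}$ be the Artin $L$-function with the Euler factors at $S$ removed and the factors $\det(1-\mathfrak N(v)^{1-s}\mathrm{Fr}_v)$ for $v\in T$ inserted. With $\check\chi$ the contragredient and a star denoting the leading coefficient, put

$$\mathsf L_{S,T}(\chi)=\beta^{-1}\big(L^*_{K,S,T}(\beta\check\chi,0)\big)\in\mathbb C_p^\times.$$

### 2.2 The Main Conjecture

We omit the fixed data $L_\infty/K$ and $\beta$ from the notation.

**Conjecture IC$(\chi,L,S,T,\alpha)$.** *There is an $F_\chi\in\mathcal Q^c(\Gamma_\chi)^\times$ such that, for almost all $\chi'$ in the $W$-class of $\chi$,*

$$F_\chi(\chi')\,R_S(\alpha,\chi')=\mathsf L_{S,T}(\chi').\tag{2.1}$$

**Remark 2.1.** This is the Interpolation Conjecture of [MG, §2.5]. Since $\mathsf L_{S,T}(\chi')\ne0$, equation (2.1) says exactly that the regulator is non-zero and that $F_\chi(\chi')=\mathsf L_{S,T}(\chi')/R_S(\alpha,\chi')$. In particular, $F_\chi$ is unique.

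In [MG] this is required at $\chi'=\chi\otimes\rho$ for almost all $\rho$ such that $\chi'$ is non-trivial on a certain open subgroup. That restriction removes only finitely many $\chi'$. The map $\rho\mapsto\chi\otimes\rho$ has finite fibres, by the formula for $\gamma_{\chi\otimes\rho}$, so the two quantifiers agree. □

**Conjecture eMC$(L,S,T,\alpha)$.** *IC holds for all $\chi$, and some $\zeta\in K_1(\mathcal Q)$ satisfies $\psi_\chi(\zeta)=F_\chi$ for all $\chi$ and $\partial\zeta=-\operatorname{Eul}(\mathcal C_{S,T},t^\alpha)$.*

**Conjecture eMC$^{\rm u}(L,S,T,\alpha)$.** *eMC holds, and only one $\zeta\in K_1(\mathcal Q)$ satisfies $\psi_\chi(\zeta)=F_\chi$ for all $\chi$.*

## 3. Independence of the choice of parameters

**Theorem 3.1** (Mejías Gil). *Setting B. Let $(\tilde L,\tilde S,\tilde T,\tilde\alpha)$ be a second admissible choice of $(L,S,T,\alpha)$. Then:*

i) *For each $\chi$, IC$(\chi,L,S,T,\alpha)$ is equivalent to IC$(\chi,\tilde L,\tilde S,\tilde T,\tilde\alpha)$.*

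ii) *eMC$(L,S,T,\alpha)$ is equivalent to eMC$(\tilde L,\tilde S,\tilde T,\tilde\alpha)$.*

iii) *eMC$^{\rm u}(L,S,T,\alpha)$ is equivalent to eMC$^{\rm u}(\tilde L,\tilde S,\tilde T,\tilde\alpha)$.*

Both sides of the conjecture change by the following elements of $K_1(\mathcal Q)$:

$$a=[\mathcal Y_{\mathcal Q},\tilde\alpha_{\mathcal Q}^{-1}\alpha_{\mathcal Q}],\qquad\eta_{S,T}=\prod_{v\in S\setminus S_0}[\varepsilon_v]\prod_{v\in T}[\delta_v].$$

### 3.1 The analytic side

**Proposition 3.2.** *In the situation of the theorem,*

$$\mathsf L_{S,T}(\chi)\doteq\eta_{S,T}(\chi)\,\mathsf L_{S_0,\varnothing}(\chi),\qquad R_S(\alpha,\chi)\doteq a(\chi)\,R_{\tilde S}(\tilde\alpha,\chi).$$

*Proof.* For $c\in\{1,\mathfrak N(v)\}$, lemma 0.1 gives $[1-c\,\mathrm{Fr}_v^{-1}](\chi)=\det(1-c\,\mathrm{Fr}_v\mid V_{\check\chi})$. So $\beta(\eta_{S,T}(\chi))$ is the value at $s=0$ of $L_{K,S,T}(\beta\check\chi,s)/L_{K,S_0,\varnothing}(\beta\check\chi,s)$. It is non-zero for almost all $\chi$, and then it is the ratio of the leading coefficients. This proves the first formula.

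The archimedean logarithms $\pi_n\lambda_n$ define maps $E\to\mathbb C_p\mathcal Y_{n,S_\infty}$. These are compatible as $n$ varies, because $|N_{L_m/L_n}u|_w=\prod_{w'\mid w}|u|_{w'}$. They therefore induce a map $\ell_\chi\colon E_\chi\to\mathcal Y_\chi$ which depends on none of $n,L,S,T,\alpha$.

The map $\pi_n$ is onto, since $S$ contains a finite place. The $\chi$-part of its kernel has dimension at most $\sum_{v\in S\setminus S_\infty}\dim V_\chi^{\mathcal G_v}$, which vanishes for almost all $\chi$ by (0.1). Conjugating by $\pi_n$ gives

$$R_S(\alpha,\chi)\doteq\det(\ell_\chi\alpha_\chi\mid\mathcal Y_\chi),$$

and likewise for the second set of parameters.

Since $\mathcal Y$ is finitely generated and $E/\tilde\alpha(\mathcal Y)$ is torsion, some non-zero $g\in\Lambda(\Gamma)$ satisfies $g\alpha(\mathcal Y)\subseteq\tilde\alpha(\mathcal Y)$. Since $\mathcal Y$ is projective, $\alpha g=\tilde\alpha f$ for an endomorphism $f$ of $\mathcal Y$. Take $\chi$-parts, compose with $\ell_\chi$ and take determinants:

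$$R_S(\alpha,\chi)\det(g\mid\mathcal Y_\chi)\doteq R_{\tilde S}(\tilde\alpha,\chi)\det(f\mid\mathcal Y_\chi).$$

As $a=[\mathcal Y_{\mathcal Q},f]\,[\mathcal Y_{\mathcal Q},g]^{-1}$, lemma 0.1 gives the second formula. ∎

### 3.2 The algebraic side

**Proposition 3.3.** *Setting B. One has $\operatorname{Eul}(\mathcal C_{S,T},t^\alpha)=\operatorname{Eul}(\mathcal C_{S_0,\varnothing},t^\alpha)-\partial\eta_{S,T}$.*

*Proof.* Put $U=(S\setminus S_0)\cup T$, so that $S_0\cup U=S\cup T$. The map $\mathcal T_{S_0\cup U}\to\mathcal T_{S_0}$ is surjective, and it is the identity in degree 1. Its kernel is therefore the kernel on $H^0$, which is $A_U$ by lemma 1.2 iii). The definition of the cone now gives exact sequences of complexes

$$0\to\mathcal C_{S_0,U}\to\mathcal C_{S,T}\to\mathcal L_{S\setminus S_0}\to0,$$

$$0\to A_U[-1]\to\mathcal C_{S_0,U}\to\mathcal C_{S_0,\varnothing}\to0.$$

Both maps out of $\mathcal C_{S_0,U}$ commute with the projections to $\mathcal L_{S_\infty}$, and hence with $\pi$. By lemma 1.2 i), on $H^0$ they are the inclusions of $E_{S_0,U}$ into $E_{S,T}$ and into $E$. So both respect $t^\alpha$.

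Apply lemma 0.2 ii) to the first sequence, to the rotation $\mathcal C_{S_0,U}\to\mathcal C_{S_0,\varnothing}\to A_U[0]\to$ of the second, and to the truncation triangles $A_v[0]\to\mathcal L_v\to\mathcal Y_v[-1]\to$. With lemma 1.1 and (0.2), this gives

$$\operatorname{Eul}(\mathcal C_{S,T},t^\alpha)=\operatorname{Eul}(\mathcal C_{S_0,U},t^\alpha)+\sum_{v\in S\setminus S_0}\big(\partial[\delta_v]-\partial[\varepsilon_v]\big),$$

$$\operatorname{Eul}(\mathcal C_{S_0,\varnothing},t^\alpha)=\operatorname{Eul}(\mathcal C_{S_0,U},t^\alpha)+\sum_{v\in U}\partial[\delta_v].$$

Subtract the second equation from the first. ∎

### 3.3 Proof of the theorem

Put $\eta=\eta_{\tilde S,\tilde T}\,\eta_{S,T}^{-1}$ and $u=a\eta\in K_1(\mathcal Q)$. Proposition 3.2 gives

$$u(\chi)R_{\tilde S}(\tilde\alpha,\chi)\doteq\eta(\chi)R_S(\alpha,\chi),\qquad\mathsf L_{\tilde S,\tilde T}(\chi)\doteq\eta(\chi)\,\mathsf L_{S,T}(\chi).$$

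The factor $\eta(\chi)$ is finite and non-zero for almost all $\chi$. So $F_\chi$ satisfies (2.1) for the first set of parameters if and only if $F_\chi\psi_\chi(u)$ satisfies it for the second. This proves i).

Proposition 3.3 for both sets of parameters, together with lemma 0.2 i) for $\mathcal C_{S_0,\varnothing}$, gives

$$-\operatorname{Eul}(\mathcal C_{\tilde S,\tilde T},t^{\tilde\alpha})=-\operatorname{Eul}(\mathcal C_{S,T},t^\alpha)+\partial u.$$

Hence the bijection $\zeta\mapsto\zeta u$ of $K_1(\mathcal Q)$ matches the solutions of the two interpolation conditions. It also matches the solutions of the two conditions on $\partial\zeta$. This proves ii) and iii). ∎

## 4. Compatibility with existing conjectures

### 4.1 The conjecture of Burns, Kurihara and Sano

Let $\mathcal G$ be abelian, and put $C=\mathcal C_{S,T}$ and $C_n=\mathbb C_p[\mathcal G_n]\otimes_\Lambda^{\mathbb L}C$. The conjecture is formulated through identifications

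$$H^0(C_n)=\mathbb C_p\otimes\mathcal O_{L_n,S}^\times,\qquad H^1(C_n)=\mathbb C_p\mathcal X_{n,S},$$

under which the maps $H^i(C)\to H^i(C_n)$ are the natural projections (see [BKS], [MG, §4.1], [MGN]). We take these identifications as part of its statement.

Let $\lambda_\chi\colon\operatorname{Det}_\Lambda(C)\to\mathbb C_p$ be the map obtained by extending scalars along $\chi$, passing to cohomology, applying $\lambda_n$ and evaluating. The **modified BKS conjecture** asks for a basis $z$ of $\operatorname{Det}_\Lambda(C)$ with $\lambda_\chi(z)\doteq\mathsf L_{S,T}(\chi)$.

**Theorem 4.1** (Mejías Gil). *Setting B with $\mathcal G$ abelian. The modified BKS conjecture is equivalent to eMC$(L,S,T,\alpha)$.*

*Proof.* Let $P$ be a strictly perfect representative of $C$. The ring $\Lambda$ is a finite product of local rings and $P_{\mathcal Q}^{\rm odd}\cong P_{\mathcal Q}^{\rm even}$, so we may fix an identification $P^{\rm odd}=P^{\rm even}$. It determines a basis $z$ of $\operatorname{Det}_\Lambda(C)$.

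Choose a non-zero $g\in\Lambda(\Gamma)$ which kills the kernels and cokernels of $\alpha\colon\mathcal Y\to E_{S,T}$ and of $\pi$. Both cohomology modules of $P[1/g]$ are then isomorphic to the projective module $\mathcal Y[1/g]$. So the splittings, and with them $\varphi=\varphi_{t^\alpha}$, can be defined over $\Lambda[1/g]$. The unit $\xi=\det(\varphi)^{-1}$ of $\Lambda[1/g]$ satisfies $\partial\xi=-\operatorname{Eul}(C,t^\alpha)$.

For almost all $\chi$ we have $\chi(g)\neq0$, and the splittings specialise along $\chi$. Computed with them, $\lambda_\chi(z)$ is $\pm\det\theta$, where $\theta\colon P_\chi^{\rm even}\to P_\chi^{\rm odd}$ is the identity on coboundaries and $\lambda_n$ on cohomology. The composite $\theta\varphi_\chi$ is the identity on coboundaries and $\lambda_n\alpha_n\pi_n$ on cohomology. Therefore

$$\lambda_\chi(z)\doteq\pm\,\xi(\chi)R_S(\alpha,\chi).$$

The sign comes from permuting graded lines. It depends only on the dimensions of the $P^i_\chi$ and of $\mathcal Y_\chi$, and hence only on the local factor of $\Lambda$ through which $\chi$ factors. We absorb it into $z$.

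As $y$ runs over $\Lambda^\times$, the elements $yz$ run over the bases of $\operatorname{Det}_\Lambda(C)$. The elements $y\xi$ run over the preimages of $-\operatorname{Eul}(C,t^\alpha)$ in $K_1(\mathcal Q)=\mathcal Q^\times$. Both conjectures thus say that $(y\xi)(\chi)R_S(\alpha,\chi)\doteq\mathsf L_{S,T}(\chi)$ for some $y\in\Lambda^\times$. ∎

### 4.2 The conjecture of Ritter and Weiss

**Setting C.** In setting A, assume that $K$ is totally real, that $L$ is a CM field containing the $p$-th roots of unity, and that $T=\varnothing$.

Here $p$ is odd, and complex conjugation splits all objects into plus and minus parts. One has $\mathcal Y^-=0$. The complex $\mathcal T_S^+$ is the global complex of $L_\infty^+/K$, and its cohomology is torsion [NSW, 10.3.22, 10.3.25].

Let $\#$ be the anti-involution $g\mapsto\chi_{\rm cyc}(g)g^{-1}$ of $\Lambda$ and $\mathcal Q$, where $\chi_{\rm cyc}$ is the cyclotomic character. It exchanges plus and minus parts. Let $F^+\in Z(\mathcal Q^+)^\times$ be the $S$-truncated equivariant $p$-adic $L$-function. The two statements compared in [MG, §4.2] are:

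- **RW:** some $\zeta\in K_1(\mathcal Q^+)$ has $\operatorname{nr}\zeta=F^+$ and $\partial\zeta=\operatorname{Eul}(\mathcal T_S^+)$.
- **eMC$^-$:** some $\zeta\in K_1(\mathcal Q^-)$ has $\operatorname{nr}\zeta=(F^+)^\#$ and $\partial\zeta=-\operatorname{Eul}(\mathcal C_{S,\varnothing}^-)$.

The proof in [MG] compares the complexes at each height-one prime of $\Lambda(\Gamma)$ and then applies a local-to-global theorem of Johnston and Nickel. We show instead that the complexes are dual to each other. This use of duality is familiar (see [Wi]), and the description of $\mathcal T(G)$ below goes back to [Ni2, theorem 2.4].

For a module $P$, put $P^\#=\operatorname{Hom}_\Lambda(P,\Lambda)$ with $(xf)(m)=f(m)x^\#$. On perfect complexes, $\#$ denotes the derived functor.

**Proposition 4.2.** *Setting C. In the derived category, $\mathcal C_{S,\varnothing}^-\cong(\mathcal T_S^+)^\#$.*

*Proof.* Put $S_f=S\setminus S_\infty$ and

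$$R\Gamma_c(G_S,-)=\operatorname{Cone}\Big(R\Gamma(G_S,-)\to\bigoplus_{v\in S_f}R\Gamma(G_{K_v},-)\Big)[-1].$$

Write $\vee$ for the Pontryagin dual. For a finitely generated $\Lambda$-module $M$ with a commuting continuous $G_S$-action, Poitou–Tate duality gives $R\Gamma(G_S,M)\cong R\Gamma_c(G_S,M^\vee(1))^\vee[-3]$ in the derived category of $\Lambda$-modules [Li, theorem 4.2.6]. We take $M=\Lambda$, with $\sigma\in G_S$ acting by $x\mapsto x\sigma^\#$.

For $G$ as in section 1.1, let $\mathcal B(G)$ be the completed bar resolution of $\mathbb Z_p$ with scalars extended from $\Lambda(G)$ to $\Lambda$. Its homology $\Lambda\otimes_{\Lambda(D)}H_i(N,\mathbb Z_p)$ vanishes for $i\geq2$. Truncation is therefore a quasi-isomorphism $\mathcal B(G)\to\mathcal T(G)[1]$, natural in $G$.

The continuous cochain complex of $M^\vee(1)$ is $\mathcal B(G)^\vee$. Via $x\mapsto x^\#$, that of $M$ is the continuous dual $\mathcal B(G)^\#$. Hence

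$$\operatorname{Cone}(\mathcal L_{S_f}\to\mathcal T_S)[-1]\cong R\Gamma_c(G_S,M^\vee(1))^\vee[-2]\cong R\Gamma(G_S,M)[1]\cong\mathcal T_S^\#.$$

Now take minus parts, noting that $\mathcal L_{S_\infty}^-\cong\mathcal Y^-[-1]=0$. ∎

**Theorem 4.3** (Mejías Gil). *Setting C. The statements RW and eMC$^-$ are equivalent.*

*Proof.* The functor $\#$ induces isomorphisms from the plus parts to the minus parts of $K_1(\mathcal Q)$ and of $K_0(\Lambda,\mathcal Q)$. The second is $[P,f,P']\mapsto[P'^\#,f^\#,P^\#]$, so they commute with $\partial$. On matrices the first is the anti-isomorphism $\mathbf f\mapsto(\mathbf f^\#)^t$, so $\operatorname{nr}(\zeta^\#)=\operatorname{nr}(\zeta)^\#$.

Let $P$ be strictly perfect with torsion cohomology, and let $\varphi$ be the map of section 0.2. With the dual splittings, the corresponding map for $P^\#$ is $(\varphi^\#)^{-1}$. Thus $\operatorname{Eul}(P)^\#=-\operatorname{Eul}(P^\#)$.

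By proposition 4.2, $\operatorname{Eul}(\mathcal T_S^+)^\#=-\operatorname{Eul}(\mathcal C_{S,\varnothing}^-)$. So $\zeta$ satisfies RW if and only if $\zeta^\#$ satisfies eMC$^-$. ∎

## Bibliography

[BB] M. Breuning and D. Burns, *Additivity of Euler characteristics in relative algebraic K-groups*, Homology Homotopy Appl. 7 (2005).

[BKS] D. Burns, M. Kurihara and T. Sano, *On Iwasawa theory, zeta elements for $\mathbb G_m$, and the equivariant Tamagawa number conjecture*, Algebra Number Theory 11 (2017), 1527–1571.

[BS] D. Burns and T. Sano, *On non-commutative Iwasawa theory and derivatives of Euler systems*, arXiv:2211.00276.

[Ka] M. Kakde, *The main conjecture of Iwasawa theory for totally real fields*, Invent. Math. 193 (2013).

[Li] M. F. Lim, *Poitou–Tate duality over extensions of global fields*, J. Number Theory 132 (2012); arXiv:1104.1484.

[MG] A. Mejías Gil, *A Main Conjecture in non-commutative Iwasawa theory*, dissertation, University of Duisburg-Essen, 2022; arXiv:2211.03406. Chapters are numbered from the preparatory chapter 0.

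[MGN] A. Mejías Gil and A. Nickel, *On natural complexes in Iwasawa theory*, arXiv:2401.06045.

[NSW] J. Neukirch, A. Schmidt and K. Wingberg, *Cohomology of Number Fields*, 2nd ed., Springer, 2008.

[Ni1] A. Nickel, *Non-commutative Fitting invariants and annihilation of class groups*, J. Algebra 323 (2010).

[Ni2] A. Nickel, *Equivariant Iwasawa theory and non-abelian Stark-type conjectures*, Proc. London Math. Soc. 106 (2013).

[RW] J. Ritter and A. Weiss, *Toward equivariant Iwasawa theory, II*, Indag. Math. 15 (2004), 549–572.

[Wi] M. Witte, *Non-commutative $L$-functions for $p$-adic representations over totally real fields*, arXiv:1710.09133.
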